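\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{note}[theorem]{\sc Note}

\newcommand{\Hd}{\operatorname{Hd}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\m}{\setminus}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bP}{\mathbb P}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}

\begin{document}

\title[Vanishing cycles without localisation]{Vanishing cycles of nongeneric pencils without localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

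\begin{abstract}
We give a short proof of Tib\u ar's Second Lefschetz Theorem for pencils of hypersurfaces with isolated singularities, in its full generality. Relative cycles are moved away from the singularities, so that the homology of a neighbourhood of a singular fiber never has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorem of Tib\u ar's article \cite{Ti}, which describes the vanishing cycles of a nongeneric pencil on a singular, possibly non-compact space.

The model for that result is classical. If $X$ is a projective manifold of dimension $n$ and $X_c$ is a general member of a generic pencil of hyperplane sections, then $H_q(X,X_c)=0$ for $q<n$, and the kernel of $H_{n-1}(X_c)\to H_{n-1}(X)$ is spanned by the spheres which vanish at the critical points. These are the First and the Second Lefschetz Theorems. In Tib\u ar's version, Theorem \ref{t:main} below, $X$ is the difference of two compact complex spaces, and the pencil may have arbitrary isolated singularities, even on its axis. The kernel is then spanned by the images of {\em variation maps}, one for each critical value.

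The proof in \cite{Ti} proceeds by localisation. The relative homology is split into contributions from thin neighbourhoods of the singular fibers, and each contribution is computed after the singular points have been deleted. The homotopy version \cite{Ti-htp} follows the same plan, and so does Hamm's recent treatment \cite{Ham} of generic pencils of hyperplanes.

The theorem, however, only asks for {\em generators} of $H_q(X,X_c)$, and these can be found without localising. We work over a large disk, whose preimage contains the Milnor balls entirely. There the depth hypothesis lets us push a relative cycle out of the balls. The cycle then stays in the region where the pencil is locally trivial, so it slides into a subspace $W$ built from the general fiber and its monodromies alone. The homology of $(W,X_c)$ consists of tubes, and the boundary of a tube is a variation.

We recall the definitions in \S\ref{s:pencils}, and we state and prove the theorem in \S\ref{s:main}. In \S\ref{s:further} we record what else the argument gives and compare it with the earlier proofs. Statements of \cite{Ti} are quoted by their numbers in the arXiv version.

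\section{Pencils and their variation maps}\label{s:pencils}

This section recalls from \cite[\S 2]{Ti} what is needed to state the theorem. Let $X=Y\m V$, where $Y$ is a compact complex analytic space and $V$ is a closed analytic subspace. Homology is singular homology with integer coefficients, deformation retractions are strong, and $I=[0,1]$.

\subsection{Pencils with isolated singularities}

Two sections $f,g$ of a holomorphic line bundle on $Y$ define a {\em pencil} $h=f/g$, with {\em axis} $A=\{f=g=0\}$. Put
\[ \bY=\{(y,[s:t])\in Y\times\bP^1 \mid sf(y)=tg(y)\}, \]
with projections $\sigma\colon\bY\to Y$ and $p\colon\bY\to\bP^1$. Let $\bX=\sigma^{-1}(X)$ and $A'=A\cap X$. The map $\sigma\colon\bX\to X$ is proper, it is bijective over $X\m A'$, and $\sigma^{-1}(A')=A'\times\bP^1$. For $M\subset\bP^1$ we write $\bX_M=\bX\cap p^{-1}(M)$ and $X_M=\sigma(\bX_M)$. A single fiber $\bX_t$ is identified by $\sigma$ with the member $X_t$ of the pencil, and $X_t\cap A=A'$.

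Let $\cS$ be an analytic Whitney stratification of $\bY$ in which $\sigma^{-1}(V)$ and $A\times\bP^1$ are unions of strata. The canonical choice of $\cS$ made in \cite{Ti} will play no role, and the condition on $A\times\bP^1$ can be dropped (Note \ref{n:axis}). Let $\Sigma=\Sing_\cS p\subset\bY$ be the set of critical points of the restrictions of $p$ to the strata. The pencil has {\em isolated singularities} if $\Sigma$ is finite, and we assume this from now on. Points of $\Sigma$ may lie over $V$ or over $A$.

Write $p(\Sigma)=\Lambda=\{a_1,\dots,a_r\}$. By Thom's first isotopy lemma \cite[I.1.5]{GM}, the pair $(\bX,A'\times\bP^1)$ is locally trivial over $\bP^1\m\Lambda$. Fix a closed disk $K\subset\bP^1\m\Lambda$ and a point $c\in\partial K$, and put $\cD=\bP^1\m\Int K$. Thus $X_c$ is a general member of the pencil.

\subsection{Milnor data and variation maps}

Choose open Milnor balls $B_{ij}\subset\bY$ centered at the points $a_{ij}$ of $\Sigma\cap p^{-1}(a_i)$. We take them so small that their closures are disjoint and lie over $\Int\cD$, and we call their union $B$. Then choose sufficiently small disjoint closed disks $D_i\subset\Int\cD$ centered at the values $a_i$, and points $c_i\in\partial D_i$. Let $\omega_i\colon I\to\partial D_i$ go once counterclockwise around the circle, starting from $c_i$. Put
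\[ G_i=\bX_{D_i}\m\bigcup\nolimits_j B_{ij},\qquad X^*_{a_i}=X_{c_i}\m\bigcup\nolimits_j B_{ij}. \]
The second notation is that of \cite{Ti}: this subspace of $X_{c_i}$ has the homotopy type of $X_{a_i}\m\Sigma$.

Milnor data have the following standard properties. The first is the local conic structure of analytic sets (\cite{BV}, \cite[I.1.4]{GM}). The other two come from the isotopy lemma and constitute the definition of the geometric monodromy.

\smallskip
\begin{itemize}
\item[\bf (M1)] $\bX\cap\bar B_{ij}\m\{a_{ij}\}$ deformation retracts onto $\bX\cap\partial\bar B_{ij}$.
\item[\bf (M2)] There is a trivialisation $\theta_i\colon D_i\times X^*_{a_i}\to G_i$ over $D_i$, with $\theta_i(c_i,x)=x$.
\item[\bf (M3)] There is a map $\phi_i\colon I\times X_{c_i}\to\bX_{\partial D_i}$ which trivialises the pull-back of $\bX_{\partial D_i}$ by $\omega_i$, with $\phi_i(0,x)=x$ for all $x$, and $\phi_i(t,x)=\theta_i(\omega_i(t),x)$ for $x\in X^*_{a_i}$.
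\end{itemize}
\smallskip

The geometric monodromy $\mu_i=\phi_i(1,\cdot)$ fixes $X^*_{a_i}$ pointwise. It therefore defines the {\em variation map}
\[ \var_i\colon H_q(X_{c_i},X^*_{a_i})\to H_q(X_{c_i}),\qquad [\delta]\mapsto[\mu_i\delta-\delta]. \]
Finally, join $c$ to the points $c_i$ by simple piecewise smooth paths $\gamma_i\subset\cD$, which meet one another only at $c$ and meet the disks only at their endpoints $c_i$. Transport along $\gamma_i$ identifies $X_{c_i}$ with $X_c$, so all the variation maps take values in $H_*(X_c)$.

\section{The Main Theorem}\label{s:main}

\begin{definition}\label{d:hd}
Let $\Phi\subset\bX$ be finite. The {\em homological depth} $\Hd_\Phi\bX$ is at least $m+1$ if every $\alpha\in\Phi$ has arbitrarily small neighbourhoods $\cN$ with $H_q(\cN,\cN\m\{\alpha\})=0$ for $q\le m$. By excision, this means that $H_q(\bX,\bX\m\Phi)=0$ for $q\le m$.
\end{definition}

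\begin{theorem}[{Tib\u ar \cite[Theorem 3.2]{Ti}}]\label{t:main}
Consider a pencil with isolated singularities on $X=Y\m V$, with $A\not\subset V$. Let $k\ge0$ and assume:

\smallskip
\noindent{\bf (C1)}\quad $H_q(X_c,A')=0$ for $q\le k$;

\noindent{\bf (C2)}\quad $H_q(X_{c_i},X^*_{a_i})=0$ for $q\le k$ and every $i$;

\noindent{\bf (C3)}\quad $\Hd_{\bX\cap\Sigma}\bX\ge k+3$.
\smallskip

\noindent Then $H_q(X,X_c)=0$ for $q\le k+1$. In particular $H_{k+1}(X_c)\to H_{k+1}(X)$ is onto, and its kernel is $\sum_{i=1}^r\im\var_i$.
\end{theorem}

\begin{note}\label{n:tools}
Besides excision and exact sequences, we use three textbook facts.

\smallskip
\noindent{\bf (T1)} {\em Relative homeomorphisms.} Let $(M,M')$ be a CW pair and let $N'$ be closed in $N$. A closed continuous map $\varphi\colon(M,M')\to(N,N')$ which sends $M\m M'$ bijectively onto $N\m N'$ induces isomorphisms in homology. Indeed, $N$ is then the adjunction space $N'\cup_\varphi M$, and \cite[Proposition 2.22]{Hat} applies. Our pairs $(M,M')$ will be pairs of closed semianalytic subsets of $\bX$, or products of such pairs with $(I,\partial I)$. They are triangulable by \cite{Gi,Lo}.

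\smallskip
\noindent{\bf (T2)} {\em Products with a cell.} For a CW pair $(M,M')$, the map $\delta\mapsto I^d\times\delta$ induces an isomorphism $H_{q-d}(M,M')\simeq H_q((I^d,\partial I^d)\times(M,M'))$.

\smallskip
\noindent{\bf (T3)} {\em Covering homotopy.} In a locally trivial fibration of locally compact separable metric spaces, a deformation retraction of the base onto a subspace lifts to a deformation retraction of the total space onto the preimage of that subspace \cite[\S 11.7]{St}.
\end{note}

\subsection{Proof of Theorem \ref{t:main}}

Consider the tree $T=\{c\}\cup\bigcup_i\gamma_i$, the graph $\Gamma=T\cup\bigcup_i\partial D_i$, and the closed subspaces
\[ G=\bigcup\nolimits_i G_i,\qquad W=\bX_\Gamma\cup G \]
of $\bX$. We first move the relative cycles into $W$.

\begin{proposition}\label{p:onto}
Let $q$ be an integer such that $H_{q-2}(X_c,A')=0$ and $H_q(\bX,\bX\m\Sigma)=0$. Then $\sigma_*\colon H_q(W,X_c)\to H_q(X,X_c)$ is onto.
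\end{proposition}

\begin{proof}
(a) {\em Every class comes from $\bX_\cD$.} The pair $(\bX_K,A'\times K)$ is trivial over $K$. By (T1) applied to $\sigma$, and by (T2),
\[ H_q(X,X_\cD)\simeq H_q\big(\bX_K,\bX_{\partial K}\cup(A'\times K)\big)\simeq H_{q-2}(X_c,A')=0. \]
So $H_q(X_\cD,X_c)\to H_q(X,X_c)$ is onto. Since $X_c\cup(A'\times\cD)$ deformation retracts onto $X_c$, (T1) also gives
\[ H_q(\bX_\cD,X_c)\simeq H_q\big(\bX_\cD,X_c\cup(A'\times\cD)\big)\simeq H_q(X_\cD,X_c). \]

(b) {\em Every class comes from outside the Milnor balls.} The closed balls lie over $\Int\cD$; in particular they miss $X_c$. By (M1) and excision,
\[ H_q(\bX_\cD,\bX_\cD\m B)\simeq H_q(\bX_\cD,\bX_\cD\m\Sigma)\simeq H_q(\bX,\bX\m\Sigma)=0. \]
So every class of $H_q(\bX_\cD,X_c)$ is represented by a chain $z$ in $\bX_\cD\m B$ with $\partial z$ in $X_c$.

(c) {\em Every class comes from $W$.} Let $P=\cD\m\bigcup_i\Int D_i$. A point of $\bX_{D_i}$ outside the balls belongs to $G_i$ by definition, whence
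\begin{equation}\label{eq:incl}
\bX_\cD\m B\subset\bX_P\cup G.
\end{equation}
The disk with holes $P$ contains no critical value and deformation retracts onto $\Gamma$. By (T3), $\bX_P$ deformation retracts onto $\bX_\Gamma$. This deformation extends by the identity on $G$, because $G\cap\bX_P\subset\bX_\Gamma$. It fixes $X_c$ and, by \eqref{eq:incl}, it carries $z$ into $W$.
\end{proof}

The homology of $(W,X_c)$ can be read off from the definitions.

\begin{lemma}\label{l:tubes}
For every $q$ there is an isomorphism
\[ \tau\colon\bigoplus\nolimits_i H_{q-1}(X_{c_i},X^*_{a_i})\to H_q(W,X_c) \]
whose composition with $\partial\colon H_q(W,X_c)\to H_{q-1}(X_c)$ is $\sum_i\var_i$.
\end{lemma}

\begin{proof}
The subspace $Z=\bX_T\cup G$ deformation retracts onto $X_c$: first contract each $D_i$ to $c_i$ in the product (M2), then contract $T$ to $c$ by (T3). We may therefore replace $(W,X_c)$ by $(W,Z)$. By (M3), the maps $\phi_i$ define a relative homeomorphism
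\[ \coprod\nolimits_i\,(I,\partial I)\times(X_{c_i},X^*_{a_i})\longrightarrow(W,Z), \]
which is closed because $I$ is compact. So (T1) and (T2) give the isomorphism $\tau$. It sends a relative cycle $\delta$ of $(X_{c_i},X^*_{a_i})$ to the {\em tube} $\phi_i(I\times\delta)$, and
\[ \partial\,\phi_i(I\times\delta)=\mu_i\delta-\delta-\phi_i(I\times\partial\delta). \]
The contraction of $D_i$ fixes $\mu_i\delta-\delta$. It takes $\phi_i(I\times\partial\delta)$ to $\pr(I\times\partial\delta)=-\partial\pr(I\times\delta)$, where $\pr\colon I\times X_{c_i}\to X_{c_i}$ is the projection. This is a boundary in $X_{c_i}$, so $\partial\tau[\delta]=\var_i[\delta]$.
\end{proof}

The theorem now follows. By (C1) and (C3), Proposition \ref{p:onto} applies to every $q\le k+2$. For these $q$, the map
\begin{equation}\label{eq:onto}
\sigma_*\tau\colon\bigoplus\nolimits_i H_{q-1}(X_{c_i},X^*_{a_i})\longrightarrow H_q(X,X_c)
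\end{equation}
is onto. If $q\le k+1$, its source is zero by (C2), so $H_q(X,X_c)=0$. If $q=k+2$, the exact sequence of the pair $(X,X_c)$ gives
\[ \ker\big(H_{k+1}(X_c)\to H_{k+1}(X)\big)=\im\partial=\im(\partial\sigma_*\tau)=\sum\nolimits_i\im\var_i. \]
This proves Theorem \ref{t:main}. \qed

\section{Further results and comparison of the proofs}\label{s:further}

\subsection{Weaker hypotheses}

Proposition \ref{p:onto} treats one degree at a time. Hence the kernel of $H_{k+1}(X_c)\to H_{k+1}(X)$ equals $\sum_i\im\var_i$ as soon as the two groups $H_k(X_c,A')$ and $H_{k+2}(\bX,\bX\m\Sigma)$ vanish. Likewise, the first claim of the theorem needs only (C2), condition (C1) for $q\le k-1$, and $\Hd_{\bX\cap\Sigma}\bX\ge k+2$. This includes the refinement stated in \cite[Note 3.3]{Ti}.

\begin{note}\label{n:axis}
That $A\times\bP^1$ is a union of strata was used only to trivialise the pair $(\bX_K,A'\times K)$ in step (a). If $\cS$ lacks this property, take a refinement which has it, and a disk $K'\subset\Int K$ avoiding the finitely many critical values of the refinement. For $t\in K'$, the five lemma gives
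\[ H_*(X_t,A')\simeq H_*(\bX_K,A'\times K)\simeq H_*(X_c,A'). \]
The proof then applies with $K'$ in place of $K$, and with the same $\Sigma$, $c$, Milnor data and paths.
\end{note}

\subsection{The case where $V$ contains a member of the pencil}

Suppose that $\bX_\alpha=\emptyset$ for some $\alpha\in\bP^1$. Then $A\subset V$, and $\sigma$ identifies $\bX$ with $X$. Take for $K$ a small disk centered at $\alpha$, and let the $a_i$ be the critical values other than $\alpha$. By (T3) over $K\m\{\alpha\}$, the space $\bX$ deformation retracts onto $\bX_\cD$, so step (a) needs no hypothesis. Thus \eqref{eq:onto} is onto whenever $H_q(\bX,\bX\m\Sigma)=0$, and both conclusions of Theorem \ref{t:main} hold without (C1). This recovers \cite[Theorem 4.1]{Ti}.

\subsection{Comparing to the earlier proofs}

Several of our ingredients are borrowed. The blown-up space and the division of $\bP^1$ into two disks belong to the classical method of Thom and of Andreotti and Frankel \cite{AF}. Step (a) is the relative homeomorphism argument which Lamotke \cite{La} uses for projective manifolds. The idea of deleting the singular points by means of (C3) is taken from \cite[Lemma 3.7]{Ti}. The relation between tubes and variations is also classical. It underlies the Wang sequence \cite[Lemma 8.4]{Mi}, and versions of it occur in \cite{La}, \cite{Ch}, \cite[Proposition 3.9]{Ti} and \cite[Theorem 1.0.2]{Ham}.

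What appears to be new is to remove the whole Milnor balls {\em before} shrinking the base. The inclusion \eqref{eq:incl} then takes the place of the local study of the singular fibers. Together with step (a), this dispenses with the following parts of the earlier arguments.

\begin{enumerate}
\item The splitting of $H_*(\bX_\cD,X_c)$ into the groups $H_*(\bX_{D_i},X_{c_i})$, and the successive comparisons of boundary maps which go with it (\cite[\S 3.1]{Ti}; compare \cite[Lemmas 1.1.1 and 1.2.1]{Ham}).

\item The determination of the homotopy type of $\bX_{D_i}\m\Sigma$, on which the proof of \cite[Proposition 3.9]{Ti} rests; its local counterpart is used in \cite[\S 1.0]{Ham}. That step needs more than (M1): the disk $D_i$ is much smaller than the balls, so the radial retraction of a ball need not preserve $\bX_{D_i}$.

\item The study of $X_{\partial K}$ through a homotopy model in the blown-up space and a covering of the circle by two arcs \cite[Proposition 3.5]{Ti}.
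\end{enumerate}

In exchange, we learn nothing about the individual groups $H_*(\bX_{D_i},X_{c_i})$. They do not occur in Theorem \ref{t:main}, both claims of which follow from the single surjection \eqref{eq:onto}.

\end{document}
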